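\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[alwaysadjust]{paralist}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rems}[equation]{Remarks}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\vf{\varphi}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Small eigenvalues of surfaces and twisted homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ballmann, Matthiesen, and Mondal
that a complete Riemannian surface $S$ of finite type with $\chi(S)<0$
has at most $-\chi(S)$ small eigenvalues.
The isotopy classes of subsurfaces used in earlier proofs
are replaced by linear subspaces of a single twisted homology group.
\end{abstract}

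\maketitle

\section{Introduction}

A closed hyperbolic surface of genus $g\ge2$ can have $2g-2$ eigenvalues
as close to zero as one likes, as Buser showed in \cite{Bu}.
The next eigenvalue, $\lambda_{2g-2}$, stays away from zero
by the work of Schoen, Wolpert, and Yau \cite{SWY},
which Dodziuk, Pignataro, Randol, and Sullivan carried over
to surfaces with punctures \cite{DPRS}.
The sharp bound $\lambda_{2g-2}>1/4$ is due to Otal and Rosas \cite{OR},
who also treated analytic metrics of negative curvature
and hyperbolic surfaces of finite area.
Ballmann, Matthiesen, and Mondal removed the assumptions on curvature and analyticity
and improved the threshold,
first for closed surfaces \cite{BMM1} and then for all surfaces of finite type \cite{BMM2}.
The purpose of this article is a short proof of the latter result.

Let $S$ be a connected surface of \emph{finite type}, that is,
a closed surface, orientable or not,
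from which finitely many points and open discs (possibly none) have been removed.
Let $S$ carry a smooth Riemannian metric, and write $M$ for the interior of $S$.
The \emph{eigenvalues} of $S$ are those of the Friedrichs extension
of $\Delta=-\operatorname{div}\nabla$ on $C^\infty_c(M)$;
if $S$ has boundary, they are its Dirichlet eigenvalues.
For a non-empty open set $U\subseteq M$, put
\begin{equation}\label{bottom}
  \lambda_0(U)=\inf_{0\ne u\in C^\infty_c(U)}R(u),
  \quad\text{where}\quad
  R(u)=\frac{\int_U|\nabla u|^2}{\int_Uu^2}.
\end{equation}
The \emph{analytic systole} of $S$ is
\begin{equation}\label{systole}
  \Lambda(S)=\inf_\Omega\lambda_0(\Omega),
\end{equation}
where $\Omega$ ranges over the open discs, annuli, and M\"obius bands (cross caps) in $M$.
Eigenvalues in $[0,\Lambda(S)]$ are called \emph{small}.
The following is \cite[Theorem 1.5]{BMM2}.

\begin{thm}[Ballmann--Matthiesen--Mondal]\label{small}
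If $S$ is a complete Riemannian surface of finite type with $\chi(S)<0$,
with or without boundary,
then the number of eigenvalues of $S$ in $[0,\Lambda(S)]$,
counted with multiplicity, is at most $-\chi(S)$.
\end{thm}

The method behind this theorem goes back to S\'evennec \cite{Se}
and was adapted to small eigenvalues by Otal \cite{Ot};
see \cite{BMM3} for a survey.
One divides the unit sphere in a space of functions $\vf$ into strata,
according to the topology of $\{\vf>0\}$ and $\{\vf<0\}$,
distinguishes $\vf$ from $-\vf$ in a locally constant way on each stratum,
and applies a theorem of Borsuk--Ulam type.
In \cite{OR,BMM1,BMM2}, the distinction is made by the isotopy class
of a pair of incompressible subsurfaces,
and most of the work goes into constructing this pair and proving its stability.
In \cite{OR}, this uses the structure of zero sets of analytic functions.
In \cite{BMM2}, it uses approximate nodal sets,
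a normalization of their position in the ends of $S$,
and an analysis of the annuli and M\"obius bands
which appear when the approximation or the function varies.

We keep the stratification and change the invariant.
We choose a flat $\C^2$-bundle over $M$ in which essential circles have no homology.
The first homology of $M$ with these coefficients has dimension $-2\chi(S)$,
and each open set $U\subseteq M$ determines a subspace $W(U)$ of it,
the image of the first homology of $U$.
This subspace has even dimension,
disjoint open sets give independent subspaces,
and a domain with $W(U)=0$ has $\lambda_0(U)\ge\Lambda(S)$.
Our invariant of $\vf$ is the pair of subspaces
determined by $\{\vf>0\}$ and $\{\vf<0\}$.
Its stability comes down to the fact that nested subspaces of equal dimension coincide.
Since cycles are compact, the ends of $S$, its boundary,
and the singularities of nodal sets need no discussion.

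Besides the stratification, we take from \cite{OR} the filling of discs
and the summation of Rayleigh quotients over nodal domains,
and from \cite{BMM2} the idea of enlarging a nodal domain in the case of equality.
For the enlargement, Hopf's lemma replaces Cheng's structure theorem \cite{Che},
its extension to the boundary, and unique continuation.
Coefficients which make circles acyclic are a familiar device
in the theory of Reidemeister torsion and of $L^2$-Betti numbers.
As far as we know, their use for counting small eigenvalues is new.

\begin{rems}
\begin{inparaenum}[1)]
\item
Completeness is not used below.
We show, for any Riemannian metric on $M$,
that a subspace of $H^1_0(M)\cap C^\infty(M)$ on which $R\le\Lambda(S)$
has dimension at most $-\chi(S)$.

\item
A flat line bundle would not serve our purpose,
since its holonomy is trivial along separating curves of a closed orientable surface.
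\end{inparaenum}
\end{rems}

\section{Prerequisites from topology}

We set $n=-\chi(S)=-\chi(M)\ge1$.
Subsurfaces of $M$ have smooth boundary (possibly empty),
and a loop is \emph{essential} if it is not null-homotopic in $M$.
We use the classical fact that an embedded circle which is not essential
bounds an embedded closed disc in $M$ \cite[Theorem 1.7]{Ep}.

\begin{lem}\label{rep}
There is a homomorphism $\rho\colon\pi_1(M)\to\GL_2(\C)$ such that,
for all $\gamma\ne1$, no eigenvalue of $\rho(\gamma)$ has modulus one.
\end{lem}

\begin{proof}
The assertion passes to subgroups.
A closed orientable surface with $\chi<0$ covers a non-orientable one with $\chi<0$,
and the fundamental group of the latter also contains free groups of any finite rank.
Hence we may assume that $M$ is closed and non-orientable, so that
\[
  \pi_1(M)=\langle a_1,\dots,a_k\mid a_1^2\cdots a_k^2\rangle.
\]
An auxiliary hyperbolic metric on $M$ embeds $\pi_1(M)$
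into the isometry group $\{A\in\GL_2(\R)\mid\det A=\pm1\}/\{\pm1\}$ of the hyperbolic plane.
Each $\gamma\ne1$ is a translation or a glide reflection of some length $\ell>0$,
and the eigenvalues of the matrices representing it have moduli $e^{\pm\ell/2}$.
Choose matrices $A_j$ representing the $a_j$.
Then $A_1^2\cdots A_k^2=\pm1$.
If the sign is negative, replace $A_1$ by $iA_1$.
Now $a_j\mapsto A_j$ defines a homomorphism $\rho$,
and $\rho(\gamma)$ is a power of $i$ times a matrix representing $\gamma$.
\end{proof}

From now on, for $X\subseteq M$, we denote by $H_j(X)$ the singular homology of $X$
with coefficients in the restriction to $X$ of the flat $\C^2$-bundle with holonomy $\rho$.
We use the basic properties of homology with local coefficients,
for which we refer to \cite[Chapter 5]{DK} and \cite[Section 3.H]{Ha}.
The bundle is trivial over any disc $D$, and hence $H_1(D)=0$.

\begin{lem}\label{euler}
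\begin{inparaenum}[1)]
\item
If $c$ is an essential embedded circle, then $H_1(c)=0$.\\
\item
If $X$ is equal to $M$, or is a compact connected subsurface containing an essential loop,
then $\dim H_1(X)=-2\chi(X)$.
\end{inparaenum}
\end{lem}

\begin{proof}
If $\gamma$ is the class of $c$, then $H_1(c)=\ker(\rho(\gamma)-1)=0$.

If $\gamma$ is the class of an essential loop in $X$,
then $H_0(X)$ is a quotient of the cokernel of $\rho(\gamma)-1$, and hence it vanishes.
If $X$ is not a closed surface,
then it is homotopy equivalent to a finite graph, and $H_2(X)=0$.
If $X=M$ is closed, Poincar\'e duality identifies $H_2(X)$
with the space of $v\in\C^2$ such that $\rho(\gamma)v=w(\gamma)v$ for all $\gamma$,
where $w(\gamma)=\pm1$ is the orientation character.
Again $H_2(X)=0$.
Since the bundle has rank two,
the alternating sum of the dimensions of the $H_j(X)$ is $2\chi(X)$.
\end{proof}

In particular, $\dim H_1(M)=2n$.
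For $X\subseteq M$, we define
\begin{equation}\label{defw}
  W(X)=\im\big(H_1(X)\to H_1(M)\big).
\end{equation}
Clearly $W(X)\subseteq W(Y)$ if $X\subseteq Y$.
If $U$ is open, then $W(U)$ is spanned by the classes of finitely many cycles in $U$.
Therefore
\begin{equation}\label{compact}
  W(U)=W(K)\quad\text{for some compact subsurface $K\subseteq U$.}
\end{equation}
We may choose $K$ to contain any given compact subset of $U$,
and to be connected if $U$ is connected.

\begin{lem}\label{disjoint}
If $U,U'\subseteq M$ are open and disjoint, then $W(U)\cap W(U')=0$.
\end{lem}

\begin{proof}
Choose $K\subseteq U$ as in \eqref{compact}.
Then $K'=M\setminus\mathring K$ contains $U'$.
The Mayer--Vietoris sequence
\begin{equation}\label{mv}
  H_1(\partial K)\longrightarrow H_1(K)\oplus H_1(K')\longrightarrow H_1(M)
\end{equation}
shows that $W(K)\cap W(K')=W(\partial K)$,
the sum of the $W(c)$ over the boundary circles $c$ of $K$.
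If $c$ is essential, then $W(c)=0$ by Lemma~\ref{euler}.
If not, then $c$ bounds a disc $D$, and $W(c)\subseteq W(D)=0$.
\end{proof}

\begin{lem}\label{fill}
Let $U\subseteq M$ be open. Then $\dim W(U)$ is even.
If $U$ is connected and $W(U)=0$, then every compact subset of $U$
lies in an open disc, annulus, or M\"obius band in $M$.
\end{lem}

\begin{proof}
By Lemma~\ref{disjoint}, $W(U)$ is the direct sum of the subspaces
belonging to the components of $U$.
Hence we may assume that $U$ is connected.
Choose a connected $K$ as in \eqref{compact}, containing the given compact set.
If $K$ lies in a smoothly embedded closed disc,
then $W(K)=0$ and $K$ lies in a slightly larger open disc.
Assume that this is not the case.

Each boundary circle $c$ of $K$ which is not essential bounds a disc.
The connected set $K\setminus c$ does not lie inside this disc, so it lies outside,
and the interior of the disc is a component of $M\setminus K$.
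Adding all these discs to $K$, we get a compact connected subsurface $X$
whose boundary circles are essential; if there are none, then $X=M$.
The map $H_1(K)\to H_1(X)$ is surjective, since $X$ arises from $K$ by attaching $2$-cells.
The map $H_1(X)\to H_1(M)$ is injective,
by \eqref{mv} for $X$ and since $H_1(\partial X)=0$.
Thus Lemma~\ref{euler} gives
\[
  \dim W(U)=\dim W(K)=\dim H_1(X)=-2\chi(X).
\]
This number is even.
If it is zero, then $X\ne M$, so that $X$ has non-empty boundary
and is an annulus or a M\"obius band.
Adding an open collar to $X$ finishes the proof.
\end{proof}

\section{Prerequisites from analysis}

Functions are real valued.
For $U\subseteq M$ open, $H^1_0(U)$ denotes the closure of $C^\infty_c(U)$
in the Sobolev space $H^1(U)$.
We recall three standard facts.
\begin{compactenum}[a)]
\item
The operations $\max$ and $\min$ are continuous on $H^1(U)$,
and Lipschitz functions with compact support in $U$ belong to $H^1_0(U)$.
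\item
Any non-zero $u\in H^1_0(U)$ satisfies $R(u)\ge\lambda_0(U)$.
In the case of equality, $u$ is smooth on $U$ and $\Delta u=\lambda_0(U)u$,
by first variation and elliptic regularity.
\item
(Hopf's lemma \cite[Lemma 3.4]{GT})
Let $B$ be an open round disc, relatively compact in a coordinate chart.
If $u$ is smooth near $\bar B$, satisfies $u>0$ and $\Delta u\ge0$ on $B$,
and vanishes at $p\in\partial B$, then $du(p)\ne0$.
\end{compactenum}

In this section, $\vf\in H^1_0(M)\cap C^\infty(M)$,
and $U$ is a \emph{nodal domain} of $\vf$,
that is, a component of $\{x\in M\mid\vf(x)\ne0\}$.
In the proofs we may assume that $\vf>0$ on $U$.
Note that $\vf$ vanishes on the boundary $\partial U$ of $U$ in $M$,
about whose regularity we assume nothing.

\begin{lem}\label{restrict}
The restriction $\vf|_U$ belongs to $H^1_0(U)$.
\end{lem}

\begin{proof}
Choose $\psi_j\in C^\infty_c(M)$ converging to $\vf$ in $H^1(M)$,
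and define functions on $U$ by
\[
  u_j=\min\{\psi_j^+,(\vf-1/j)^+\},\quad\text{where $t^+=\max\{t,0\}$.}
\]
Then $u_j$ is locally Lipschitz and vanishes outside the compact set
$\supp\psi_j\cap\{x\in U\mid\vf(x)\ge1/j\}$.
Hence $u_j\in H^1_0(U)$.
By dominated convergence, $(\vf-1/j)^+\to\vf$ in $H^1(U)$.
By a), we get $u_j\to\vf$ in $H^1(U)$.
\end{proof}

\begin{lem}\label{enlarge}
If $U\ne M$, then there is an open disc $D\subseteq M$
such that $D\cap U$ is non-empty and connected and
\[
  \lambda_0(U\cup D)<R(\vf|_U).
\]
\end{lem}

\begin{proof}
If $\lambda_0(U)<R(\vf|_U)$, any disc $D\subseteq U$ will do.
Otherwise $\Delta\vf=\lambda_0(U)\vf\ge0$ on $U$, by Lemma~\ref{restrict} and b).
Since $M$ is connected, $\partial U$ is not empty.
In a chart about a point of $\partial U$, take a nearby point of $U$
and the largest round disc $B\subseteq U$ centered there.
Then $\partial B$ contains a point $p\in\partial U$, and $d\vf(p)\ne0$ by c).

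Choose coordinates $(x,y)$ centered at $p$ with $y=\vf$,
and let $D$ be a small round disc about $p$ in these coordinates.
The half disc $D\cap\{y>0\}$ is connected and meets $U$, hence it is equal to $D\cap U$.
The extension $u$ of $\vf|_U$ by zero belongs to $H^1_0(U\cup D)$.
It is not smooth, since $u=y^+$ on $D$.
Therefore $\lambda_0(U\cup D)<R(u)=R(\vf|_U)$, by b).
\end{proof}

\section{Proof of Theorem \ref{small}}

Let $\mathbb E$ be the span of finitely many orthonormal eigenfunctions
with small eigenvalues.
We have to show that $\dim\mathbb E\le n$.
All we need to know about $\mathbb E$ is that it is a finite-dimensional subspace
of $H^1_0(M)\cap C^\infty(M)$ and that $R\le\Lambda(S)$ on $\mathbb E\setminus\{0\}$.
For $\vf$ in the unit sphere $\mathbb S$ of $\mathbb E$, set
\[
  W^+_\vf=W(\{\vf>0\})\quad\text{and}\quad W^-_\vf=W(\{\vf<0\}).
\]
Passing from $\vf$ to $-\vf$ interchanges these two subspaces.

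\begin{lem}\label{nonzero}
For each $\vf\in\mathbb S$, we have $W^+_\vf\ne W^-_\vf$ and
\[
  \dim W^+_\vf+\dim W^-_\vf\in\{2,4,\dots,2n\}.
\]
\end{lem}

\begin{proof}
By Lemmas \ref{disjoint} and \ref{fill},
the two subspaces have trivial intersection and even dimensions.
Since $\dim H_1(M)=2n$, it only remains to exclude that both are zero.

Suppose that they are, and let $U$ be a nodal domain of $\vf$.
Then $W(U)=0$, and in particular $U\ne M$.
Choose $D$ as in Lemma~\ref{enlarge}.
Since $D$ is a disc and $D\cap U$ is non-empty and connected, excision gives
$H_1(U\cup D,U)=H_1(D,D\cap U)=0$.
Hence $W(U\cup D)=W(U)=0$.
By Lemma~\ref{fill}, each function in $C^\infty_c(U\cup D)$
is supported in one of the domains $\Omega$ in \eqref{systole}.
It follows that
\[
  \Lambda(S)\le\lambda_0(U\cup D)<R(\vf|_U).
\]
Summing over all nodal domains, we obtain
\[
  \int_M|\nabla\vf|^2
  \ge\sum_U\int_U|\nabla\vf|^2
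  >\Lambda(S)\sum_U\int_U\vf^2
  =\Lambda(S)\int_M\vf^2,
\]
which contradicts $R(\vf)\le\Lambda(S)$.
\end{proof}

\begin{lem}\label{stable}
If $\psi\in\mathbb S$ is sufficiently close to $\vf\in\mathbb S$,
then $W^\pm_\vf\subseteq W^\pm_\psi$.
\end{lem}

\begin{proof}
By \eqref{compact}, there are compact sets $K^\pm\subseteq\{\pm\vf>0\}$
with $W(K^\pm)=W^\pm_\vf$.
Since $\mathbb E$ is finite-dimensional,
convergence in $\mathbb E$ implies uniform convergence on compact sets.
Hence $K^\pm\subseteq\{\pm\psi>0\}$ for all $\psi$ near $\vf$.
\end{proof}

The last step is the case of \cite[Lemma 8]{Se} that we need.
We derive it with distance functions,
as in the usual proof of the Lusternik--Schnirelmann covering theorem,
from the Borsuk--Ulam theorem:
a continuous odd map from a sphere of dimension at least $n$ to $\R^n$ has a zero
\cite[Theorem 2.1.1]{Ma}.

\begin{proof}[End of proof of Theorem \ref{small}]
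Fix an arbitrary strict total order $\prec$ on the set of subspaces of $H_1(M)$.
For $1\le k\le n$, let
\[
  \mathbb A_k=\{\vf\in\mathbb S\mid
  \dim W^+_\vf+\dim W^-_\vf=2k\text{ and }W^-_\vf\prec W^+_\vf\}.
\]
The set $-\mathbb A_k$ has the same description, with the order reversed.
By Lemma~\ref{nonzero}, the sets $\pm\mathbb A_1,\dots,\pm\mathbb A_n$ cover $\mathbb S$.

Each $\vf\in\mathbb A_k$ has positive distance from $-\mathbb A_k$.
Indeed, if $\psi\in-\mathbb A_k$ were sufficiently close to $\vf$,
then the inclusions of Lemma~\ref{stable} would be equalities,
because the dimensions add up to $2k$ on both sides.
We would then have both $W^-_\vf\prec W^+_\vf$ and $W^+_\vf\prec W^-_\vf$.

Define $f_k\colon\mathbb S\to\R$ by
\[
  f_k(\vf)=d(\vf,-\mathbb A_k)-d(\vf,\mathbb A_k),
\]
and by $f_k=0$ if $\mathbb A_k$ is empty.
Then $f_k$ is continuous and odd, positive on $\mathbb A_k$, and negative on $-\mathbb A_k$.
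Thus $(f_1,\dots,f_n)\colon\mathbb S\to\R^n$ is a continuous odd map without zeros.
By the Borsuk--Ulam theorem, $\dim\mathbb S<n$,
that is, $\dim\mathbb E\le n=-\chi(S)$.
\end{proof}

\end{document}
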